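\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Generating Series and Hydrodynamic Reductions\\ of the Even Pfaff Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benassi, Dell'Atti and Moro obtained a hydrodynamic chain from the Symmetric Matrix Ensemble with even interactions, and showed that it has reductions in any number of Riemann invariants. We give a short proof of this theorem. Two generating series turn the equations for a reduction into a linear system of L\"owner type. Its compatibility is settled by one partial fraction expansion, and the resulting Gibbons--Tsarev system is in involution by the Jacobi identity. The proof describes all non-degenerate reductions and shows that they are semi-Hamiltonian. The diagonalisability of the chain follows without computing the components of its Haantjes tensor.
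\end{abstract}

\section{Introduction}

The dependence of a Random Matrix Ensemble on its coupling constants is often governed by an integrable lattice: the Toda Lattice for Hermitian matrices, and the Pfaff Lattice for real symmetric ones \cite{AHvM,AvM}. For large matrices, the lattice gives way to partial differential equations. Benassi, Dell'Atti and Moro \cite{BDM} studied this limit for the Symmetric Matrix Ensemble with even interactions. They found that the entries of the Lax matrix become fields $u^k(x,t)$, $k\in\mathbb Z$, which obey
\begin{equation}\label{chain}
\begin{aligned}
u^k_t&=u^0(u^{k-1}+u^{k+1})_x+\big((k+2)u^{k+1}-k\,u^{k-1}\big)u^0_x+u^k(u^0u^1)_x, && k<0,\\
u^0_t&=u^0u^{-1}_x+u^0(u^0u^1)_x,\\
u^1_t&=u^0u^2_x+2u^2u^0_x-u^1(u^0u^1)_x,\\
u^k_t&=u^0(u^{k-1}+u^{k+1})_x+\big((k+1)u^{k+1}-(k-1)u^{k-1}\big)u^0_x-u^k(u^0u^1)_x, && k>1.
\end{aligned}
\end{equation}
Superscripts on $u$ are indices. We call \eqref{chain} the \emph{even Pfaff chain} and abbreviate it as $\bu_t=A(\bu)\bu_x$.

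The main theorem of \cite{BDM} states that \eqref{chain} is integrable in the sense of hydrodynamic reductions \cite{FK,FM}. This means that, for every $N$, it has solutions $\bu(R^1,\dots,R^N)$ whose phases solve a diagonal system
\begin{equation}\label{diag}
R^i_t=\lambda^i(R)\,R^i_x,\qquad i=1,\dots,N.
\end{equation}
This system is to be semi-Hamiltonian, that is, with $\partial_i=\partial/\partial R^i$,
\begin{equation}\label{semiH}
\partial_k\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i}=\partial_j\frac{\partial_k\lambda^i}{\lambda^k-\lambda^i}\qquad\text{for distinct } i,j,k,
\end{equation}
so that it can be solved by Tsarev's generalised hodograph method \cite{Ts}. In \cite{BDM}, a Gibbons--Tsarev system is extracted from the compatibility conditions for the four fields $u^{-2},u^{-1},u^2,u^3$, and its involutivity is checked by a direct calculation which is not displayed. A separate calculation, based on a table of components of the Nijenhuis tensor, shows that the chain is diagonalisable. The same authors later applied the method of reductions to a related chain, obtained from a different scaling \cite{BDM2}.

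In this paper we replace these calculations by an argument that can be followed in full by hand. We collect the fields with $k\ge1$ in one series and those with $k\le0$ in another. The two series satisfy the same equation up to one sign. As a result, the compatibility conditions for all the fields are encoded in a single rational expression with two poles, and involutivity is a consequence of the Jacobi identity. We obtain all non-degenerate $N$-component reductions, which depend on $2N$ functions of one variable (Theorem~\ref{th:main}). Diagonalisability is a corollary (Proposition~\ref{pr:H}). The proof relies only on the general existence theorems of Frobenius and Darboux.

Several ideas used here come from earlier work. The description of reductions by L\"owner equations is due to Gibbons and Tsarev \cite{GT1,GT2}, who treated the Benney chain. For the dispersionless Toda hierarchy see \cite{CLR}. The vector field in our linear system has the form of that in the symmetric radial L\"owner equation of Takebe and Zabrodin \cite{TZ}. A Toda structure is to be expected, since Carpentier and Dell'Atti \cite{CD} have identified the even Pfaff hierarchy, at the level of the lattice, with anti-diagonal flows of the 2D Toda hierarchy. Odesskii \cite{O} has related the compatibility of general Gibbons--Tsarev systems to commutation relations of vector fields and their Jacobi identity. The passage from reductions to the vanishing of the Haantjes tensor is an idea of Ferapontov and Marshall \cite{FM}. Our contribution is the pair of series for the chain \eqref{chain} and the short proof built on it. None of the results just listed is assumed.

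The paper is organised as follows. Section~\ref{sec:review} recalls the definitions and the two existence theorems. In Section~\ref{sec:series} we introduce the generating series. Section~\ref{sec:GT} contains the proof of integrability, and Section~\ref{sec:H} that of diagonalisability. Some remarks are collected in Section~\ref{sec:end}. Appendix~\ref{app} matches our Gibbons--Tsarev system with that of \cite{BDM}.

\section{Hydrodynamic reductions and compatible systems}\label{sec:review}

All functions are real and smooth, and all statements are local near $R=0$. Each row of $A(\bu)$ has finitely many non-zero entries, which are polynomials in finitely many fields. Hence $A$ acts on arbitrary sequences by finite sums.

\begin{definition}[cf.\ \cite{FM,BDM}]
An $N$-component reduction of the chain consists of functions $u^k(R)$, $k\in\mathbb Z$, and $\lambda^1(R),\dots,\lambda^N(R)$, defined on a common neighbourhood of $0\in\RR^N$, such that
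\begin{equation}\label{eigen}
A(\bu)\,\partial_i\bu=\lambda^i\,\partial_i\bu,\qquad i=1,\dots,N.
\end{equation}
We call it non-degenerate if $u^0\ne0$, the $\lambda^i$ are pairwise distinct and no $\partial_i\bu$ vanishes.
\end{definition}

By the chain rule, a reduction turns every solution of \eqref{diag} into an $N$-phase solution $\bu(R(x,t))$ of \eqref{chain}. In the non-degenerate case the $\partial_i\bu$ are eigenvectors with distinct eigenvalues. They are therefore independent, and all $N$ phases are present.

We shall use the following classical results.

\begin{theorem}[Frobenius]\label{th:F}
Let $m_1,\dots,m_N$ be square matrices depending smoothly on $R$ in an open box about $0\in\RR^N$, with $\partial_jm_i-\partial_im_j+[m_i,m_j]=0$. Then the system $\partial_i\psi=m_i\psi$ has a unique solution on the whole box for each value of $\psi(0)$.
\end{theorem}

\begin{theorem}[Darboux {\cite[Livre III, Ch.\ I]{D}}; see also \cite{BJK}]\label{th:D}
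Consider a system $\partial_jy_i=f_{ij}(y_i,y_j)$, $i\ne j$, for vector functions $y_1,\dots,y_N$ of $R$, with $f_{ij}$ smooth. Suppose that it is in involution: for distinct $i,j,k$, the relation $\partial_kf_{ij}=\partial_jf_{ik}$ becomes an identity when the derivatives are eliminated by means of the system. Prescribe each $y_i$ as a smooth function on the $R^i$-axis, with $(y_i(0),y_j(0))$ in the open domain of $f_{ij}$. Then the system has a unique solution near $0$ with these data.
\end{theorem}

\section{Generating series for the even Pfaff chain}\label{sec:series}

We work in the field $\RR((p^{-1}))$ of formal Laurent series in $p$ with finitely many positive powers. Set
\[
F=1+\sum_{k\ge1}u^kp^{-k},\qquad G=\sum_{k\le0}u^kp^{k+1},\qquad z=p+p^{-1},\qquad \nabla=(p^2-1)\,\partial_p .
\]
Expansion at $p=\infty$ embeds the rational functions of $z$ in this field. Note that $\nabla z=z^2-4$.

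\begin{proposition}\label{pr:lax}
The chain \eqref{chain} is equivalent to the two equations
\begin{equation}\label{lax}
\begin{aligned}
F_t&=u^0z\,F_x-u^0_x\,\nabla F-(u^0u^1)_x\,F,\\
G_t&=u^0z\,G_x-u^0_x\,\nabla G+(u^0u^1)_x\,G.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For $\Psi=\sum_n\psi_np^{-n}$, the coefficient of $p^{-n}$ in $u^0z\Psi_x-u^0_x\nabla\Psi$ is
\begin{equation}\label{coef}
u^0(\psi_{n-1}+\psi_{n+1})_x+\big((n+1)\psi_{n+1}-(n-1)\psi_{n-1}\big)u^0_x .
\end{equation}
For $\Psi=F$, the values $n=k\ge1$ give the last two lines of \eqref{chain}. At $n=0$ the expression \eqref{coef} equals $(u^0u^1)_x$ and cancels against the last term of \eqref{lax}. For $n<0$ it vanishes. For $\Psi=G$, the values $n=-k-1$ with $k\le0$ give the first two lines of \eqref{chain}. At $n=-2$ the expression is $u^0u^0_x-u^0u^0_x=0$, and for $n<-2$ it vanishes term by term.
\end{proof}

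The proof treats $\bu_x$ and $\bu_t$ as arbitrary vectors, so we may replace them by $\partial_i\bu$ and $\lambda^i\partial_i\bu$. Assume $u^0\ne0$ and put
\begin{equation}\label{vars}
z_i=\frac{\lambda^i}{u^0},\qquad \alpha_i=\frac{\partial_iu^0}{u^0},\qquad \gamma_i=\frac{\partial_i(u^0u^1)}{u^0}.
\end{equation}
Solving \eqref{lax} for $\partial_iF$ and $\partial_iG$, we find that \eqref{eigen} is equivalent to the L\"owner type system
\begin{equation}\label{loewner}
\partial_iF=M_i^+F,\qquad \partial_iG=M_i^-G,
\end{equation}
where
\[
M_i^\pm=e_i\,(\alpha_i\nabla\pm\gamma_i),\qquad e_i=\frac1{z-z_i}=p^{-1}+O(p^{-2}).
\]

Now let $z_i,\alpha_i,\gamma_i$ be arbitrary functions of $R$, so that \eqref{loewner} is a linear system for $F$ and $G$. Its leading coefficients, those of $p$ in $G$ and of $p^{-1}$ in $F$, read
\begin{equation}\label{lead}
\partial_iu^0=\alpha_iu^0,\qquad \partial_iu^1=\gamma_i-\alpha_iu^1 .
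\end{equation}
These are the last two relations in \eqref{vars}. Hence \emph{every solution of \eqref{loewner} with $u^0\neq0$ is a reduction, with speeds $\lambda^i=u^0z_i$}. Moreover, \eqref{loewner} and \eqref{lead} show that $\partial_i\bu=0$ if and only if $\alpha_i=\gamma_i=0$.

\section{Gibbons--Tsarev system and integrability}\label{sec:GT}

Throughout this section the $z_i$ are pairwise distinct. The compatibility of \eqref{loewner} is measured by the operators
\[
K_{ij}^\pm=\partial_jM_i^\pm-\partial_iM_j^\pm+[M_i^\pm,M_j^\pm],\qquad i\ne j .
\]
Since $\nabla e_i=-(z^2-4)e_i^2$, we have $K_{ij}^\pm=\kappa_{ij}[\alpha]\,\nabla\pm\kappa_{ij}[\gamma]$, where both coefficients are given by the same expression
\[
\kappa_{ij}[\varphi]=\partial_j(\varphi_ie_i)-\partial_i(\varphi_je_j)+(z^2-4)\,e_ie_j\,(\alpha_j\varphi_ie_i-\alpha_i\varphi_je_j).
\]
This is a rational function of $z$ which vanishes at infinity and has poles at most at $z_i$ and $z_j$. It is therefore zero precisely when its two polar parts are zero. These are exchanged, up to sign, by $i\leftrightarrow j$. Using $\partial_je_i=e_i^2\,\partial_jz_i$ and
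\[
(z^2-4)\,e_j=\frac{z_i^2-4}{z_i-z_j}+\frac{z_i^2-2z_iz_j+4}{(z_i-z_j)^2}\,(z-z_i)+O\big((z-z_i)^2\big),
\]
we read off the polar part at $z_i$:
\[
\varphi_i\left(\partial_jz_i+\alpha_j\frac{z_i^2-4}{z_i-z_j}\right)e_i^2
+\left(\partial_j\varphi_i+\frac{(z_i^2-2z_iz_j+4)\,\alpha_j\varphi_i-(z_i^2-4)\,\alpha_i\varphi_j}{(z_i-z_j)^2}\right)e_i .
\]
This proves the following statement.

\begin{proposition}\label{pr:flat}
All the operators $K_{ij}^\pm$ vanish if, for $i\ne j$ and for both $\varphi=\alpha$ and $\varphi=\gamma$,
\begin{equation}\label{GT}
\partial_jz_i=\alpha_j\,\frac{4-z_i^2}{z_i-z_j},\qquad
\partial_j\varphi_i=\frac{(z_i^2-4)\,\alpha_i\varphi_j-(z_i^2-2z_iz_j+4)\,\alpha_j\varphi_i}{(z_i-z_j)^2}.
\end{equation}
The converse holds if $(\alpha_i,\gamma_i)\ne(0,0)$ for every $i$.
\end{proposition}

The equations \eqref{GT} form the Gibbons--Tsarev system of the chain. They have the form required in Theorem~\ref{th:D}, with $y_i=(z_i,\alpha_i,\gamma_i)$. For $\varphi=\alpha$ the second equation simplifies to
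\begin{equation}\label{Gamma}
\partial_j\alpha_i=2\Gamma_{ij}\,\alpha_i,\qquad \Gamma_{ij}=\alpha_j\,\frac{z_iz_j-4}{(z_i-z_j)^2}.
\end{equation}

\begin{proposition}\label{pr:inv}
The system \eqref{GT} is in involution. Its solutions satisfy $\partial_k\Gamma_{ij}=\partial_j\Gamma_{ik}$ for distinct $i,j,k$.
\end{proposition}

\begin{proof}
Regard $y_1,\dots,y_N$ as independent variables. Let $D_j$ be the vector field for which $D_jy_i$ is given by the right-hand sides of \eqref{GT} when $i\ne j$, and $D_jy_j=0$. Involution means that $[D_k,D_j]\,y_i=0$ for distinct $i,j,k$. The value chosen for $D_jy_j$ does not enter this condition.

Write $M_i=M_i^+$. The computation of $K_{ij}^\pm$ used only the chain rule, so it gives
\begin{equation}\label{flat}
D_jM_i-D_iM_j+[M_i,M_j]=0 .
\end{equation}
Apply $D_k$ and sum over the cyclic permutations of $(i,j,k)$:
\[
\sum_{\rm cyc}[D_k,D_j]\,M_i+\sum_{\rm cyc}\big[D_kM_i-D_iM_k,\;M_j\big]=0 .
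\]
By \eqref{flat}, the second sum equals $-\sum_{\rm cyc}[[M_i,M_k],M_j]$, which is zero by the Jacobi identity. So the first sum is zero as well. With $\delta=[D_k,D_j]$, its first term is
\[
\delta M_i=(e_i\,\delta\alpha_i+e_i^2\,\alpha_i\,\delta z_i)\,\nabla+e_i\,\delta\gamma_i+e_i^2\,\gamma_i\,\delta z_i ,
\]
and its other two terms are regular at $z=z_i$. Hence $\delta\alpha_i=\delta\gamma_i=\alpha_i\,\delta z_i=0$. These are identities between rational functions of $y_1,\dots,y_N$, so we may cancel $\alpha_i$ and conclude that $\delta y_i=0$.

Finally, \eqref{Gamma} gives $0=\delta\alpha_i=2\alpha_i\,(D_k\Gamma_{ij}-D_j\Gamma_{ik})$. Cancelling $\alpha_i$ again yields the second claim.
\end{proof}

We can now prove the integrability theorem \cite[Theorem 7]{BDM}, together with a description of the reductions.

\begin{theorem}\label{th:main}
The chain \eqref{chain} is integrable in the sense of hydrodynamic reductions. More precisely, let $N\ge1$ and let $\bu_*$ be any point with $u_*^0\ne0$. For each $i$, prescribe $z_i,\alpha_i,\gamma_i$ as arbitrary smooth functions on the $R^i$-axis, with the $z_i(0)$ pairwise distinct and $(\alpha_i(0),\gamma_i(0))\ne(0,0)$. Then near $R=0$ there is exactly one non-degenerate $N$-component reduction with $\bu(0)=\bu_*$ for which the quantities \eqref{vars} take the prescribed values. Every non-degenerate reduction arises in this way and is semi-Hamiltonian.
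\end{theorem}

\begin{proof}
\emph{Existence.} By Proposition~\ref{pr:inv} and Theorem~\ref{th:D}, the data extend to a solution of \eqref{GT} on a box about $0$. We shrink the box so that the $z_i$ remain distinct and $(\alpha_i,\gamma_i)\ne(0,0)$. By Proposition~\ref{pr:flat}, $K_{ij}^\pm=0$.

The operators $M_i^\pm$ do not raise the degree in $p$, because $\nabla$ raises it by at most one and $e_i$ lowers it by one. Thus \eqref{loewner} modulo $p^{-n}$ is a finite linear system to which Theorem~\ref{th:F} applies. For every $n\ge2$ it has a unique solution on the same box, with initial value determined by $\bu_*$. By uniqueness these truncations agree with one another, and they define series $F\in\RR[[p^{-1}]]$ and $G\in p\,\RR[[p^{-1}]]$. The constant term of $F$ stays equal to $1$, since $M_i^+F=O(p^{-1})$. Also $u^0$ stays non-zero, by \eqref{lead}. As shown at the end of Section~\ref{sec:series}, we have obtained a non-degenerate reduction with the prescribed data.

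\emph{Completeness and uniqueness.} Any non-degenerate reduction satisfies \eqref{loewner}. Cross-differentiation gives $K_{ij}^+F=K_{ij}^-G=0$, and so
\[
0=G\,K_{ij}^+F+F\,K_{ij}^-G=\kappa_{ij}[\alpha]\,\nabla(FG).
\]
Since $\nabla(FG)=u^0p^2+O(p)\ne0$, we get $\kappa_{ij}[\alpha]=0$. Then $K_{ij}^+F=0$ gives $\kappa_{ij}[\gamma]=0$. Hence \eqref{GT} holds by Proposition~\ref{pr:flat}. By the uniqueness in Theorems~\ref{th:D} and~\ref{th:F}, the reduction is the one constructed above from its own data.

\emph{Semi-Hamiltonian property.} From $\lambda^i=u^0z_i$, \eqref{lead} and \eqref{GT},
\begin{equation}\label{dlambda}
\partial_j\lambda^i=u^0\alpha_j\,\frac{4-z_iz_j}{z_i-z_j}=(\lambda^j-\lambda^i)\,\Gamma_{ij}.
\end{equation}
So \eqref{semiH} is the second claim of Proposition~\ref{pr:inv}.
\end{proof}

The data consist of $3N$ functions of one variable. Reparametrisations of the individual $R^i$ account for $N$ of them, which leaves $2N$.

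\section{Diagonalisability}\label{sec:H}

For vectors $\xi,\eta$, let $A'_\xi$ be the derivative of $A(\bu)$ in the direction $\xi$. The Nijenhuis and Haantjes tensors of $A$ are
\begin{align*}
\mathcal N(\xi,\eta)&=A'_{A\xi}\,\eta-A'_{A\eta}\,\xi-A\,(A'_\xi\,\eta-A'_\eta\,\xi),\\
\mathcal H(\xi,\eta)&=\mathcal N(A\xi,A\eta)-A\,\mathcal N(\xi,A\eta)-A\,\mathcal N(A\xi,\eta)+A^2\mathcal N(\xi,\eta).
\end{align*}
Each component $\mathcal H^m$ is a bilinear form in finitely many entries of $\xi$ and $\eta$, with coefficients polynomial in $\bu$. A chain is called diagonalisable if $\mathcal H=0$ \cite{FM}. We recover \cite[Proposition 5]{BDM} from the case $N=2$ of Theorem~\ref{th:main}.

\begin{proposition}\label{pr:H}
The Haantjes tensor of the chain \eqref{chain} is identically zero.
\end{proposition}

\begin{proof}
By continuity it suffices to work at a point with $u^0\ne0$. By \eqref{loewner} and \eqref{lead}, for each real $\lambda$ and each pair $(\xi^0,\xi^1)$ there is exactly one solution of $A\xi=\lambda\xi$ with these two components.

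Let $\xi,\eta$ be eigenvectors with eigenvalues $\lambda^1\ne\lambda^2$. Theorem~\ref{th:main} provides a reduction through the given point with $\partial_1\bu=\xi$ and $\partial_2\bu=\eta$ there. Differentiating \eqref{eigen}, we get
\[
A'_\xi\,\eta=(\lambda^2-A)\,\partial_1\partial_2\bu+(\partial_1\lambda^2)\,\eta,\qquad
A'_\eta\,\xi=(\lambda^1-A)\,\partial_1\partial_2\bu+(\partial_2\lambda^1)\,\xi .
\]
It follows that
\[
\mathcal N(\xi,\eta)=(\lambda^1-A)A'_\xi\,\eta-(\lambda^2-A)A'_\eta\,\xi
=(\lambda^1-\lambda^2)\big((\partial_2\lambda^1)\,\xi+(\partial_1\lambda^2)\,\eta\big).
\]
Therefore $\mathcal H(\xi,\eta)=(A-\lambda^1)(A-\lambda^2)\,\mathcal N(\xi,\eta)=0$.

It remains to pass from eigenvectors to arbitrary vectors. Row $k$ of $A$ contains $du^{k+1}$ with coefficient $u^0$ if $k\ge1$, and $du^{k-1}$ with coefficient $u^0$ if $k\le0$. Solving the rows successively for these terms, we see that every finite combination $\ell$ of the $du^k$ can be written as $\ell=du^0P(A)+du^1Q(A)$, with polynomials $P,Q$. On an eigenvector, $\ell(\xi)=P(\lambda)\xi^0+Q(\lambda)\xi^1$. So if $\ell$ annihilates the eigenspaces of infinitely many $\lambda$, then $P=Q=0$ and $\ell=0$. Applying this to $\mathcal H^m(\xi,\cdot)$ with $\xi$ an eigenvector, and then to $\mathcal H^m(\cdot,\eta)$ with $\eta$ arbitrary, gives $\mathcal H^m=0$.
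\end{proof}

\section{Concluding remarks}\label{sec:end}

The two series also show how the chain is put together. The terms of opposite sign in \eqref{lax} cancel in the product $\mathcal L=FG$, which satisfies the dispersionless Lax equation
\[
\mathcal L_t=\{u^0(p-p^{-1}),\mathcal L\},\qquad \{f,g\}=p\,(f_pg_x-f_xg_p).
\]
This is a flow of Toda type, in agreement with \cite{CD,TZ}. The same structure is visible in \eqref{GT}. The equations for $(z_i,\alpha_i)$ close on their own, and the $\gamma_i$ solve a linear system of which the $\alpha_i$ are a particular solution. Each of these two parts contributes $N$ of the $2N$ functions in Theorem~\ref{th:main}.

We have considered only the chain \eqref{chain}, which comes from the first even flow of the Pfaff Lattice. The conjecture of \cite{BDM} on the continuum limits of the higher flows is a separate question and is not addressed here.

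\appendix
\section{The Gibbons--Tsarev system in the original variables}\label{app}

This comparison is not needed for the proofs. Differentiate \eqref{lead} with respect to $R^j$, $j\ne i$, and use \eqref{GT}. Since the second equation of \eqref{GT} is linear in $\varphi$, we obtain
\begin{align*}
\partial_i\partial_ju^0&=\frac{z_i^2+z_j^2-8}{(z_i-z_j)^2}\,u^0\alpha_i\alpha_j,\\
\partial_i\partial_ju^1&=-\frac{(z_j^2-2z_iz_j+4)\,\alpha_i\,\partial_ju^1+(z_i^2-2z_iz_j+4)\,\alpha_j\,\partial_iu^1}{(z_i-z_j)^2}.
\end{align*}
With $z_i=\lambda^i/u^0$ and $\alpha_i=\partial_iu^0/u^0$, these two equations and \eqref{dlambda} are exactly the Gibbons--Tsarev system of \cite[Section~5]{BDM}.

\end{document}
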